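\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diam}{\operatorname{diam}}

\title[Markov partitions without a tiling hypothesis]{Nonstationary Markov partitions without a tiling hypothesis}
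\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnoux, Berth\'e, Minervino, Steiner, and Thuswaldner construct Markov partitions for sequences of toral automorphisms of Pisot type, provided that certain Rauzy fractals tile. We prove that for every ergodic measure with the Pisot property, almost every sequence of matrices carries substitutions whose Rauzy fractals do tile. No further hypothesis and no acceleration is needed. For individual sequences, and for stable spaces of any dimension~$k$, we obtain Markov partitions by $\binom dk$ boxes after blocking, under a convergence and a positivity condition. This realizes almost every splitting of~$\RR^d$. Blocking cannot be avoided for individual sequences: there is a Pisot sequence, made of four matrices, for which every choice of substitutions fails to tile. We also give a Pisot sequence of substitutions without pure discrete spectrum. Thus both assertions of the $\cS$-adic Pisot conjecture, as formulated by these authors, are false.
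\end{abstract}

\maketitle

\section{Introduction}

A sequence $\bM=(M_n)_{n\in\ZZ}$ in $\GL(d,\ZZ)$, $d\ge2$, defines the \emph{linear mapping family}
\begin{equation}\label{eq:family}
\cdots\xrightarrow{M_{-2}^{-1}}\TT_{-1}\xrightarrow{M_{-1}^{-1}}\TT_0\xrightarrow{M_0^{-1}}\TT_1\xrightarrow{M_1^{-1}}\cdots,\qquad \TT_n=\RR^d/\ZZ^d.
\end{equation}
Put $M_{[m,n)}=M_m\cdots M_{n-1}$, and define $B_n$ by $B_0=\mathrm{Id}$ and $B_{n+1}=B_nM_n$ for $n\in\ZZ$. The family is \emph{eventually Anosov} for a splitting $\RR^d=E\oplus F$ if, as $n\to+\infty$, the maps $B_n^{-1}$ contract $E$ and expand $F$ by factors tending to infinity, and do the opposite as $n\to-\infty$. For a constant sequence, the theorems of Sina\u{\i} and Bowen \cite{Sin,Bow} provide Markov partitions. Arnoux and Fisher \cite{AF} introduced the nonstationary notion and showed that, for $d=2$, the continued fraction algorithm yields partitions by two boxes whose transitions are described by the matrices $M_n$ themselves. We are interested in partitions of this economical kind in higher dimensions.

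\subsection{Rauzy boxes and the tiling condition}
Let $\cM_d$ be the set of nonnegative matrices in $\GL(d,\ZZ)$. We call a substitution with incidence matrix $M\in\cM_d$ an \emph{ordering} of~$M$, and a sequence $\bsigma=(\sigma_n)$ of orderings of the $M_n$ an ordering of~$\bM$. The sequence $\bM$ is \emph{two-sided primitive} if, for each $m$, the matrices $M_{[m,m+n)}$ and $M_{[m-n,m)}$ are positive for large~$n$. It satisfies the \emph{local Pisot condition} if the second singular value obeys $\limsup_{n\to\infty}\frac1n\log\delta_2(M_{[0,n)})<0$, and the \emph{growth condition} if $\log\|M_n\|=o(n)$. An ergodic shift invariant probability measure $\nu$ on $\cM_d^\ZZ$ satisfies the \emph{Pisot condition} if $\log\|M_0\|$ is integrable and the Lyapunov exponents of $M_{[0,n)}$ obey $\vartheta_1>0>\vartheta_2$.

Building on \cite{BST19,BST23,PFN}, the monograph \cite{ABMST} attaches $d$ \emph{Rauzy boxes} to each level of an ordering. The \emph{tiling condition} asks that their $\ZZ^d$-translates tile $\RR^d$ at every level. Under this condition the boxes give a generating Markov partition \cite[Theorem~D]{ABMST}. The condition is verified there for almost every sequence, given the Pisot condition and a periodic Pisot sequence that has positive range and pure discrete spectrum \cite[Theorem~E]{ABMST}. The spectral assumption can be traded for an acceleration \cite[Theorem~F]{ABMST}. In this way almost all codimension one splittings of $\RR^3$ and $\RR^4$ are realized \cite[Corollary~G]{ABMST}. The $\cS$-adic Pisot conjecture, in the form of \cite[Conjecture~18.1]{ABMST}, asserts that primitivity, the local Pisot condition and the growth condition imply both the tiling condition and pure discrete spectrum.

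\subsection{Discussion of the main results}
The phrase ``Markov partition by boxes'' is made precise in Definition~\ref{def:box}. Such a partition refines to a generating nonstationary Markov partition and gives a symbolic model as an edge shift (Proposition~\ref{prop:markov}). Our first theorem keeps only the Pisot condition from \cite[Theorems~E and~F]{ABMST}.

\begin{thmA}
Let $\nu$ be an ergodic measure on $\cM_d^\ZZ$ that satisfies the Pisot condition. For $\nu$-almost every $\bM$, the family \eqref{eq:family} is eventually Anosov, and $\bM$ has an ordering that satisfies the tiling condition with compact Rauzy fractals. In particular, \eqref{eq:family} has a Markov partition by $d$ Rauzy boxes with transition matrices~$M_n$. The ordering can be obtained in either of the following ways.
\begin{enumerate}[\upshape(i)]
\item Choose the $\sigma_n$ independently and uniformly among the orderings of~$M_n$. The result almost surely has the stated property.
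\item Assume that $\nu$ has no atoms. Fix $\varepsilon>0$ and an ordering $\varrho(M)$ of each $M\in\cM_d$. Then $\sigma_n$ can be taken to be a fixed function of a finite window $(M_{n-N},\dots,M_{n+N})$ that equals $\varrho(M_n)$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{thmA}

By \cite[Corollary~12.11]{ABMST}, the resulting $\cS$-adic shifts are measurably conjugate to toral rotations. Theorem~A applies to every positive continued fraction algorithm with the Pisot property. It also applies to a single Pisot matrix; sequences of substitutions with one common matrix are studied in \cite{GMRS}. The price for the generality is that $\sigma_n$ need not be a function of $M_n$ alone.

The second theorem concerns individual sequences and is not restricted to codimension one. It gives a positive answer to \cite[Open problem~18.9]{ABMST} for the families that it covers. We write $\pi_E,\pi_F$ for the projections defined by $E\oplus F$. A \emph{blocking} of $\bM$ is a sequence $(M_{[n_i,n_{i+1})})_{i\in\ZZ}$ with $(n_i)$ strictly increasing and $n_0=0$.

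\begin{thmB}
Let $\bM\in\GL(d,\ZZ)^\ZZ$ and $\RR^d=E\oplus F$ with $\dim E=k$, $0<k<d$. Assume that
\begin{enumerate}[\upshape(a)]
\item $\pi_FB_n\to0$ as $n\to+\infty$, and $\pi_EB_n\to0$ as $n\to-\infty$;
\item for all $n$, the matrix $\wedge^kM_n$ is nonnegative, and the spaces $B_n^{-1}E$ and $(B_n^{-1}F)^\perp$ have positive Pl\"ucker coordinates.
\end{enumerate}
Then some blocking of $\bM$ has a Markov partition by $\binom dk$ boxes with transition matrices $\wedge^kM_{[n_i,n_{i+1})}$.
\end{thmB}

Condition (a) holds for every eventually Anosov family in which the angle between $B_n^{-1}E$ and $B_n^{-1}F$ stays away from zero. For $k=1$, both conditions hold for every two-sided primitive sequence in $\cM_d$ that has generalized eigenvectors and converges strongly in the future, at any rate. In that case our boxes are the Rauzy boxes of an ordering that satisfies the tiling condition.

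\begin{corC}
Call a splitting $\RR^d=E\oplus F$ with $\dim E=k$ \emph{realizable} if, in some basis of $\ZZ^d$, it is the splitting of an eventually Anosov family having a Markov partition by $\binom dk$ boxes with transition matrices $\wedge^kM_n$.
\begin{enumerate}[\upshape(i)]
\item For all $0<k<d$, Lebesgue almost every splitting is realizable.
\item A splitting $\RR u\oplus v^\perp$ is realizable if and only if each of $u$ and $v$ has rationally independent coordinates.
\end{enumerate}
\end{corC}

One would like to have Theorem~A for every sequence with the local Pisot condition, or even for every ordering, as the conjecture predicts. Neither is possible.

\begin{thmD}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item There is a two-sided primitive sequence in $\cM_3$ that takes only four values and satisfies the local Pisot condition in the future and in the past, but none of whose orderings satisfies the tiling condition.
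\item There is a primitive sequence of unimodular substitutions on two letters that satisfies the local Pisot condition and the growth condition, but whose $\cS$-adic shift does not have pure discrete spectrum.
\end{enumerate}
\end{thmD}

Both examples are nonrecurrent. They do not bear on the classical Pisot substitution conjecture, and they are consistent with the two-letter theorem of \cite{BMST}, which assumes recurrence.

\subsection{Related work}
The core of Theorem~A is Proposition~\ref{prop:sync}. Its proof uses dense eventual coincidence and a branching argument for a maximal family of noncoincident strands. These ideas are due to Barge and Diamond \cite{BD} and to Barge \cite{Bar}, who treated a single substitution that is injective on initial letters and constant on final letters. Here the freedom to reorder replaces those assumptions. Theorem~B is a nonstationary counterpart of a theorem of Manning \cite{Man}, who obtained $\binom dk$ rectangles for a single automorphism with nonnegative exterior power. Its approximating boxes come from the Klotz construction \cite{KS}, and for powers of one Pisot matrix a related result is \cite[Proposition~5.9]{BST23}. Markov partitions for uniformly hyperbolic families, without prescribed transition matrices, are constructed by Bowen's method in \cite{MR}. The example in Theorem~D(ii) is a unimodular perturbation of a generalized Morse sequence \cite{Kea}.

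\subsection{Outline}
Section~\ref{sec:box} sets up systems of boxes. Theorem~A is proved in Section~\ref{sec:metric}, and Theorem~B and Corollary~C in Section~\ref{sec:general}. Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:conclude} lists what remains open.

\section{Systems of boxes}\label{sec:box}

We first describe a structure common to all our partitions and then specialize to Rauzy boxes. Throughout, we identify $\TT_n$ with $\TT_0$ by means of $B_n$. The maps in \eqref{eq:family} then become the identity, and level $n$ is represented by the basis $w_n(a)=B_ne_a$, $1\le a\le d$, of $\ZZ^d$. We use the $\ell^1$-norm and its operator norm. Lebesgue measures on $E$ and $F$ are normalized so that their product is Lebesgue measure on $\RR^d$; all three are written~$|\cdot|$. A \emph{tiling} is a covering in which distinct members meet in null sets.

\subsection{Markov partitions by boxes}
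Let $\cI$ be a finite set. A \emph{cell} is a pair $c=(x,I)\in\ZZ^d\times\cI$, and $\ZZ^d$ acts on cells by translation.

\begin{definition}\label{def:box}
A \emph{system of boxes} consists of the following data for each $n\in\ZZ$:
\begin{itemize}
\item nonempty compact sets $S_n(x,I)=\pi_Ex+S_n(0,I)\subset E$ and $R_n(x,I)=\pi_Fx+R_n(0,I)\subset F$;
\item a $\ZZ^d$-invariant relation $c\to c'$, with finitely many orbits, between cells of levels $n$ and $n+1$.
\end{itemize}
We require that
\begin{gather}
S_{n+1}(c')=\bigcup_{c\,:\,c\to c'}S_n(c),\qquad R_n(c)=\bigcup_{c'\,:\,c\to c'}R_{n+1}(c'),\label{eq:set}\\
\lim_{n\to-\infty}\diam S_n(0,I)=\lim_{n\to+\infty}\diam R_n(0,I)=0.\label{eq:shrink}
\end{gather}
The \emph{boxes} are $X_n(c)=S_n(c)+R_n(c)$. The $(I,J)$ entry of the $n$-th \emph{transition matrix} is the number of orbits of pairs $(x,I)\to(y,J)$. The system is a \emph{Markov partition by $\#\cI$ boxes} if the boxes have positive measure and tile $\RR^d$ at each level.
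\end{definition}

(In \cite{ABMST} the transposed matrices are used.) By \eqref{eq:set}, the closed $\ZZ^d$-invariant set $U=\bigcup_cX_n(c)$ does not depend on~$n$. Put $\kappa_n=\sum_I|X_n(0,I)|$. If $U=\RR^d$, then $\kappa_n\ge1$, with equality if and only if the boxes of level $n$ tile. The orbits of pairs $c\to c'$ are the edges of a Bratteli diagram with vertex set $\cI$ at each level.

\begin{proposition}\label{prop:markov}
For a Markov partition by boxes, the interiors of the sets $S_n(c)+R_{n+1}(c')$, $c\to c'$, taken modulo $\ZZ^d$, form a generating nonstationary Markov partition in the sense of \cite[Definition~6.4]{ABMST}. Its atoms have null boundaries. The coding map from the edge shift of the Bratteli diagram to the torus is continuous and onto, and almost every point has exactly one preimage.
\end{proposition}

\begin{proof}
To a chain $c_m\to\dots\to c_n$ attach the set $S_m(c_m)+R_n(c_n)$. It has positive measure and lies in $X_j(c_j)$ for $m\le j\le n$. With \eqref{eq:set}, this shows that for fixed $m\le n$ these sets form a locally finite tiling by compact sets. The boundary of a tile lies in the union of the other tiles, so it is null. By \eqref{eq:set} and \eqref{eq:shrink}, each tile is a union of arbitrarily small sets of the same kind, so it is the closure of its interior. Hence the atoms form a topological partition.

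A point of $\RR^d$ is interior to at most one box of each level. Therefore atoms of consecutive levels can meet only if their edges form a path of the diagram. Conversely, a path lifts to a chain, uniquely up to translation. The intersection of its atoms then contains the image of the interior of $S_m(c_m)+R_n(c_n)$, and is contained in the image of this set. This is the Markov property. The generating property and the continuity of the coding follow from \eqref{eq:shrink}. Every point lies in the sets of some bi-infinite chain, and this chain is unique if the point avoids all boundaries.
\end{proof}

\subsection{Rauzy boxes}\label{sub:rauzy}
Let $\bM\in\cM_d^\ZZ$ be two-sided primitive with generalized eigenvectors $u$ and $v$. This means that the cones $M_{[0,n)}\RR_{\ge0}^d$ and ${}^t\!M_{[-n,0)}\RR_{\ge0}^d$ decrease to the rays spanned by $u$ and~$v$. Put $E=\RR u$ and $F=v^\perp$, and call $h(x)=\langle v,x\rangle$ the \emph{height} of~$x$. By primitivity, the numbers $h(w_n(a))$ are positive, tend to $\infty$ as $n\to+\infty$, and tend to $0$ as $n\to-\infty$.

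We regard a cell $(x,a)\in\ZZ^d\times\{1,\dots,d\}$ of level $n$ as the \emph{$n$-edge} from $x$ to $x+w_n(a)$. An ordering $\sigma_n$ of $M_n$ \emph{refines} the $(n+1)$-edge $(x,b)$ into the path of $n$-edges that starts at $x$ and spells $\sigma_n(b)$. Write $c\to c'$ if $c$ is an edge of the refinement of~$c'$. Let $\bl(p)$ be the abelianization of a word~$p$, and assume that
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\max\big\{\|\pi_FB_n\bl(p)\| : p\text{ is a prefix of some }\sigma_n(b)\big\}<\infty.
\end{equation}
Let $S_n(x,a)=\pi_E[x,x+w_n(a)]$, and let $R_n(c)$ be the set of limits $\lim_j\pi_Fx_j$ along the chains $c=(x_n,a_n)\to(x_{n+1},a_{n+1})\to\cdots$. This is a system of boxes with transition matrices~$M_n$.

The Rauzy fractals $\mathcal R_n(a)$ of \cite{ABMST} satisfy the corresponding set equation \cite[Lemma~12.3]{ABMST}, and $B_n\mathcal R_n(a)$ shrinks to $0$ by \eqref{eq:sum}. Thus $R_n(0,a)=-B_n\mathcal R_n(a)$, and $B_n^{-1}X_n(0,a)$ is the Rauzy box. The tiling condition says precisely that the $X_n(c)$ tile at every level.

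\begin{lemma}\label{lem:rauzy}
Under \eqref{eq:sum}, the coordinates of $u$ are rationally independent, the boxes have positive measure, and $1\le\kappa_n\le\kappa_{n+1}$. If $\kappa_n=\kappa_{n+1}$, then the unions for $R_n$ in \eqref{eq:set} are disjoint in measure.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, $\pi_FB_n\to0$. If $\xi\in\ZZ^d$ is orthogonal to $u$, the integers $\langle\xi,w_n(a)\rangle$ tend to $0$, so $\xi=0$. Hence long segments of $E$ are nearly dense modulo $\ZZ^d$. Since $U$ contains translates of arbitrarily long segments of $E$, we get $U=\RR^d$ and $\kappa_n\ge1$. So some box of each level has positive measure, and by primitivity all boxes do. Finally,
\[
\kappa_n\le\sum_{a,b}|S_n(0,a)|\,(M_n)_{ab}\,|R_{n+1}(0,b)|=\kappa_{n+1},
\]
and equality forces disjointness in measure.
\end{proof}

\section{Metric theory: proof of Theorem A}\label{sec:metric}

In this section $\nu$ satisfies the Pisot condition, and $\Sigma$ is the shift. Section~\ref{sub:good} provides levels with bounded geometry. In Section~\ref{sub:sync} we show that any two overlapping edges can be made to coincide by a suitable choice of orderings in the past. Section~\ref{sub:finish} converts this into tiling.

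\subsection{Good levels}\label{sub:good}
Apply Oseledets' theorem \cite[Theorem~3.4.11]{Arn} to the cocycle $M_0^{-1}$. Let $E=\RR u$ be the line with exponent $-\vartheta_1$, and let $F=v^\perp$ be the sum of the other Oseledets spaces. For almost every $\bM$, the family is eventually Anosov for this splitting. The norms of $M_n$ and of $B_n^{-1}\pi_FB_n$ grow subexponentially, and therefore
\begin{equation}\label{eq:osel}
\Gamma(\bM):=\sum_{j\ge0}\|\pi_FB_j\|\,\|M_j\|<\infty,\qquad \lim_{m\to-\infty}\|B_m^{-1}|_F\|=0.
\end{equation}
Note that $\|\pi_F\|\le\Gamma(\bM)$ and $\|\pi_E\|\le\Gamma(\bM)+1$.

As in Lemma~\ref{lem:rauzy}, the coordinates of $u$ are rationally independent. By \eqref{eq:osel}, $F\cap\ZZ^d=\{0\}$, so the same holds for $v$, and $h$ is injective on $\ZZ^d$. The columns of $M_{[0,n)}$ and the rows of $M_{[-n,0)}$ are nonzero nonnegative integer vectors whose distances to $\RR u$ and $\RR v$, respectively, tend to~$0$. As $u$ and $v$ have no zero coordinate, these matrices are positive for large $n$, and we may take $u$ and $v$ positive. Thus almost every $\bM$ is two-sided primitive with generalized eigenvectors $u,v$. Each of its orderings satisfies \eqref{eq:sum}.

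For $m\le n$, a choice of orderings of $M_m,\dots,M_{n-1}$ turns a path of $n$-edges into a path of $m$-edges, which we call a \emph{refinement to level $m$}.

\begin{lemma}\label{lem:good}
There are $C,K,\eta>0$ such that almost every $\bM$ has a set of \emph{good} levels, unbounded below, with the following properties.
\begin{enumerate}[\upshape(i)]
\item Given an edge, for all sufficiently negative good $m$, every vertex $y$ of each of its refinements to level $m$ satisfies $\|B_m^{-1}\pi_Fy\|\le C+1$.
\item Let $m$ be good. Consider the tuples of distinct $m$-edges that pass through a common height and whose initial vertices satisfy the bound in {\upshape(i)}. They have at most $K$ entries and fall into at most $K$ classes modulo $\ZZ^d$.
\item If $m$ is good, $z\in\ZZ^d$ and $0<\|B_m^{-1}z\|\le K$, then $\|B_m^{-1}\pi_Fz\|\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C$ with $\nu(\Gamma\le C)>0$. Let $K$ be the number of $\ZZ^d$-orbits of tuples of distinct cells $(x_i,a_i)$ with all $\|x_i-x_j\|\le3C+3$. Such a tuple has at most $K$ entries. For small $\eta$, the set $\mathcal G$ of sequences with $\Gamma\le C$ and $\|\pi_Fz\|\ge\eta$ for all $z\in\ZZ^d$ with $0<\|z\|\le K$ has positive measure. Call $m$ good if $\Sigma^m\bM\in\mathcal G$. By ergodicity, the good levels are unbounded below, and (iii) holds by definition.

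A vertex of a refinement of the $n$-edge $(x,a)$ has the form $y=x+\sum_{j=m}^{n-1}B_j\bl(p_j)$ with $\|\bl(p_j)\|\le\|M_j\|$. Hence $\|B_m^{-1}\pi_Fy\|\le\|B_m^{-1}\pi_Fx\|+\Gamma(\Sigma^m\bM)$, and (i) follows from \eqref{eq:osel}. If $y,y'$ are initial vertices as in (ii), then $|h(y-y')|\le\max_ah(w_m(a))$. This gives $\|B_m^{-1}\pi_E(y-y')\|\le\|B_m^{-1}\pi_EB_m\|\le C+1$, and so $\|B_m^{-1}(y-y')\|\le3C+3$.
\end{proof}

\subsection{Forcing coincidences}\label{sub:sync}
Two edges \emph{overlap} if their open intervals of heights intersect.

\begin{proposition}\label{prop:sync}
For almost every $\bM$, any two overlapping edges of the same level have refinements, by one and the same choice of orderings, that share an edge.
\end{proposition}

\begin{proof}
Fix $\bM$ with the properties of Section~\ref{sub:good}. Let $\Omega_n$ be the product of the finite sets of orderings of $M_j$, $j<n$. Let $\gamma,\gamma'$ be paths of $n$-edges whose heights cover a nonempty open interval~$H$. Consider the set of pairs
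\[
(\tau,s)\in\Omega_n\times(H\setminus h(\ZZ^d))
\]
such that, at some level, the refinements of $\gamma$ and $\gamma'$ by $\tau$ have the same edge at height~$s$. This set is open. Call $\gamma$ and $\gamma'$ \emph{separated over $H$} if it is empty, and \emph{equivalent over $H$} if it is dense.

Both properties pass to subintervals, to translates by $\ZZ^d$ and to simultaneous refinements. Equivalence over two adjacent intervals gives equivalence over their union. Equivalence is also transitive, because a common edge persists under refinement and two open dense sets have dense intersection.

Let $r$ be the largest size of a family of edges of one level that are pairwise separated over some common interval. By Lemma~\ref{lem:good}(i) and (ii), $r\le K$. We must show that $r=1$. Assume that $r\ge2$, and fix such a family $f_1,\dots,f_r$, separated over~$H$.

\smallskip\noindent
\emph{Step 1: paths that are separated over $H$ have no common vertex with height in~$H$.}
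Suppose that two paths of level $n$ contain edges $(x,a)$ and $(x,b)$ with $h(x)\in H$. Choose $m$ with $M_{[m,n)}>0$. For $m\le j\le n$, let $V_j$ be the set of letters $c$ with $(M_{[m,j)})_{1c}>0$. For $c\in V_{j+1}$, column $c$ of $M_j$ has a positive entry in some row belonging to $V_j$. We let $\sigma_j(c)$ begin with that letter. Then both refinements contain the $m$-edge $(x,1)$, so the paths are not separated over~$H$.

\smallskip\noindent
\emph{Step 2: branching.}
Refine $f_1,\dots,f_r$ simultaneously to a very negative good level~$m$. As $s$ increases through $H$, the $r$-tuple of edges at height $s$ runs through a sequence $\Xi_0,\dots,\Xi_N$, where $N\to\infty$ as $m\to-\infty$. By Step~1 and the injectivity of $h$, exactly one entry changes at a time. It is the entry whose terminal vertex is lowest. So $\Xi_{i+1}$ is determined by $\Xi_i$ and one new letter.

Suppose that this letter depends only on the class of $\Xi_i$ modulo $\ZZ^d$. Then there are $i<j\le K$ and $z\in\ZZ^d$ with $0<\|B_m^{-1}z\|\le K$ such that $\Xi_{i+t(j-i)}=\Xi_i+tz$ for $0\le t\le N/K-1$. Lemma~\ref{lem:good}(i) and (iii) give $t\eta\le2C+2$ for all these $t$, which is false for large~$N$.

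So two tuples in the same class are followed by different letters. After a translation, we obtain $m$-edges $g_2,\dots,g_r$, letters $a\ne b$ and $\varepsilon>0$ such that each of the families
\[
\{(0,a),g_2,\dots,g_r\}\quad\text{and}\quad\{(0,b),g_2,\dots,g_r\}
\]
is pairwise separated over $(0,\varepsilon)$.

\smallskip\noindent
\emph{Step 3: the edges $(0,a)$ and $(0,b)$ are equivalent over $(0,\varepsilon)$.}
Otherwise some simultaneous refinement of them is separated over a subinterval. Refine $g_2,\dots,g_r$ in the same way, and shrink the subinterval until it contains no height of a vertex. This leaves $r+1$ pairwise separated edges, contrary to the choice of~$r$.

\smallskip
Now fix levels $l<l'<m$ such that $M_{[l,l')}>0$, $M_{[l',m)}>0$ and $2\max_ch(w_l(c))<\varepsilon$.

\smallskip\noindent
\emph{Step 4: for any letters $c\ne c'$, there are $l$-paths from $0$ that begin with $c$ and $c'$, respectively, and are equivalent over $(0,\varepsilon)$.}
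We claim that the Bratteli diagram contains two vertex-disjoint paths between $\{a,b\}$ at level $m$ and $\{c,c'\}$ at level~$l$. By Menger's theorem, it suffices to show that no single vertex $\zeta$ meets all paths between these sets.

Each $M_j$ is invertible, so it dominates a permutation matrix. Hence the vertices of the diagram are covered by $d$ disjoint paths running through all levels. If $\zeta$ has level at least $l'$, then one of the two such paths through $a$ and $b$ avoids~$\zeta$. Follow it down to level $l'$ and continue to $c$, using $M_{[l,l')}>0$. If $\zeta$ has level less than $l'$, argue symmetrically from $c$ and $c'$. This proves the claim.

Choose orderings in which the edges of the two disjoint paths come first. The refinements of $(0,a)$ and $(0,b)$ then begin with $c$ and $c'$, in some order, and they are equivalent over $(0,\varepsilon)$ by Step~3.

\smallskip\noindent
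\emph{Step 5: any two infinite $l$-paths from $0$ are equivalent over $(0,\varepsilon)$.}
Let $\delta=\min_ch(w_l(c))$. Suppose that the assertion holds over $(0,t)$; it is vacuous for $t=0$. Two paths with the same first letter agree along their first edge, and the hypothesis applies from the end of that edge. So they are equivalent over $(0,t+\delta)$. By Step~4 and transitivity, any two paths are equivalent over $(0,\min\{t+\delta,\varepsilon\})$. Induction completes the step.

\smallskip\noindent
\emph{Step 6: conclusion.}
By Step~5, the $l$-paths spelling $cc'$ and $c'c$ from a common vertex are equivalent over their whole interval. Two $l$-paths with the same endpoints differ by transpositions of adjacent letters, so they are equivalent as well. Since the vectors $w_l(c)$ form a basis of $\ZZ^d$, any two $l$-edges lie on two $l$-paths with the same endpoints. Hence any two overlapping $l$-edges are equivalent over their common interval. But the refinements of $f_1$ and $f_2$ to level $l$ are separated over~$H$. This contradiction shows that $r=1$.
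\end{proof}

\subsection{From coincidences to tiling}\label{sub:finish}

\begin{proof}[Proof of Theorem A]
Let $\mathcal O(\bM)$ be the finite set of pairs of distinct overlapping $0$-edges $(0,a)$, $(y,b)$ with $\|y\|\le3\Gamma(\bM)+1$. For almost every $\bM$ there is a block of orderings $\tau=(\tau_{-m},\dots,\tau_{-1})$ under which each pair in $\mathcal O(\bM)$ acquires a common edge. To see this, treat the pairs one after the other. The refinements of the next pair by the block chosen so far contain overlapping edges, and Proposition~\ref{prop:sync} extends the block. There are only countably many blocks. So one block $\tau$ works on a set $\mathcal H$ with $\nu(\mathcal H)>0$.

Let $\PP$ be an ergodic shift invariant measure on sequences of substitutions that projects to $\nu$ and satisfies
\begin{equation}\label{eq:pos}
\PP\big(\bM\in\mathcal H,\ (\sigma_{-m},\dots,\sigma_{-1})=\tau\big)>0.
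\end{equation}
We show that $\PP$-almost every $\bsigma$ satisfies the tiling condition. By Lemma~\ref{lem:rauzy},
\[
1\le\kappa_0(\bsigma)\le\kappa_1(\bsigma)=\kappa_0(\Sigma\bsigma)<\infty.
\]
By invariance and ergodicity, there is a constant $\kappa$ such that almost surely $\kappa_n=\kappa$ for all~$n$. In particular, all unions for the $R_n$ in \eqref{eq:set} are almost surely disjoint in measure.

Assume that $\kappa>1$. Then almost surely there are distinct overlapping $0$-edges $f=(0,a)$ and $f'=(y,b)$ with $|R_0(f)\cap R_0(f')|>0$. Here $\|\pi_Fy\|\le2\Gamma(\bM)$ and $\|\pi_Ey\|\le\Gamma(\bM)+1$, so the pair belongs to $\mathcal O(\bM)$. On the event in \eqref{eq:pos}, the refinements of $f$ and $f'$ share a $(-m)$-edge~$e$. Then $R_0(f)$ and $R_0(f')$ are two different pieces of the $m$-fold subdivision of $R_{-m}(e)$, so they meet in a null set. This is a contradiction. Hence $\kappa=1$, which is the tiling condition.

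For (i), let $\PP$ be the law of the random ordering. It is a factor of the product of $\nu$ with a Bernoulli shift, so it is ergodic, and it clearly satisfies \eqref{eq:pos}.

For (ii), note that almost no sequence is periodic. For a nonperiodic $\bM\in\mathcal H$ and large $N\ge m$, the word $W=(M_{-N},\dots,M_N)$ has no period $\le m$, and its cylinder has measure less than $\varepsilon/m$. By countability, the cylinder of one such word $W$ meets $\mathcal H$ in positive measure. Whenever $W$ occurs centered at $n$, put $(\sigma_{n-m},\dots,\sigma_{n-1})=\tau$. At all other positions $j$, put $\sigma_j=\varrho(M_j)$. Occurrences of $W$ are more than $m$ apart, so this rule is well defined. The image of $\nu$ under the rule is ergodic and satisfies \eqref{eq:pos}.
\end{proof}

\section{Splittings of arbitrary dimension}\label{sec:general}

We now construct boxes from the $k$-faces of the cubical grids spanned by the bases $w_n$, and from their dual faces. An upper bound for the volume and a covering argument together give the tiling. We then deduce the realization results.

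\subsection{Proof of Theorem B}
Let $\cI$ be the set of $k$-element subsets of $\{1,\dots,d\}$. For $\theta_n\in(0,1)^d$, to be chosen below, and a cell $c=(x,I)$, put
\[
Q_n(c)=x+\sum_{a\in I}[0,1]\,w_n(a),\qquad Q_n^*(c)=x+B_n\theta_n-\sum_{a\notin I}[0,1]\,w_n(a).
\]
These two faces intersect. Let $S_n'(c)=\pi_EQ_n(c)$ and $R_n'(c)=\pi_FQ_n^*(c)$, and write $q_n(I)$ and $p_n(I)$ for their measures.

Let $\omega\in\wedge^kE$ have unit volume, and put $w_n(I)=\bigwedge_{a\in I}w_n(a)$. Then
\[
\omega=\sum_I\pm p_n(I)\,w_n(I),\qquad(\wedge^k\pi_E)\,w_n(I)=\pm q_n(I)\,\omega.
\]
The coefficients here are Pl\"ucker coordinates of $B_n^{-1}E$ and $(B_n^{-1}F)^\perp$. By (b), they are nonzero, and in each of the two formulas the sign depends neither on $I$ nor on~$n$. As $(\wedge^k\pi_E)\,\omega=\omega$, we obtain
\begin{equation}\label{eq:pq}
p_n=(\wedge^kM_n)\,p_{n+1},\qquad q_{n+1}=q_n\,(\wedge^kM_n),\qquad\sum_Ip_n(I)q_n(I)=1.
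\end{equation}

\smallskip\noindent
\emph{Step 1: the blocking.}
Put $r_n=\sum_a\|\pi_Fw_n(a)\|$ and $s_n=\sum_a\|\pi_Ew_n(a)\|$. By (a), we can pass to a sparse subsequence of levels, which we relabel, such that the following holds for $n\ge0$:
\begin{itemize}
\item the closed $\sum_{j>n}r_j$-neighborhood of $R_n'(0,I)$ in $F$ has measure at most $(1+2^{-n})\,p_n(I)$;
\item the closed $\sum_{j<-n}s_j$-neighborhood of $S_{-n}'(0,I)$ in $E$ has measure at most $(1+2^{-n})\,q_{-n}(I)$.
\end{itemize}
In particular these sums are finite. The choice does not depend on the $\theta_n$, and it preserves (a) and (b).

\smallskip\noindent
\emph{Step 2: the transitions.}
Work in the coordinates of the basis $w_n$. Call the $a$-th coordinate of a point \emph{critical} if it lies in $\theta_{n,a}+\ZZ$. Choose $\theta_n$ such that, for each $j\le k$, every point of a $j$-face of the grid of level $n+1$ has at most $j$ critical coordinates. This excludes only a null set of~$\theta_n$. Define
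\[
c\to c'\iff Q_n^*(c)\cap Q_{n+1}(c')\ne\emptyset.
\]
Fix $c'=(0,J)$ and $I$. The cells $(x,I)\to c'$ correspond to the points of $Q_{n+1}(c')$ whose coordinates in $I$ are all critical. There is no such point on the boundary of the face. The projection of the face to the coordinates in $I$ is the parallelepiped spanned by the $(I,J)$ submatrix of~$M_n$. Hence the number of these points is the absolute value of the corresponding minor. By (b), the transition matrix is $\wedge^kM_n$. Since it is invertible, every cell has a successor and a predecessor.

If $c\to c'$, then $R_{n+1}'(c')$ lies within $r_{n+1}$ of $R_n'(c)$, and $S_n'(c)$ lies within $s_n$ of $S_{n+1}'(c')$. So the sets $R_j'(c_j)$ converge to a point along each forward chain $c=c_n\to c_{n+1}\to\cdots$. Let $R_n(c)$ be the compact set of these limits. Define $S_n(c)$ in the same way from the sets $S'_j$ along backward chains. Then \eqref{eq:set} and \eqref{eq:shrink} hold.

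\smallskip\noindent
\emph{Step 3: $\kappa_n\le1$.}
The set $R_N(c)$ lies within $\sum_{j>N}r_j$ of $R_N'(c)$. So for $N>\max\{n,0\}$, Step~1 and \eqref{eq:pq} give
\[
|R_n(0,I)|\le\sum_J(\wedge^kM_{[n,N)})_{IJ}\,|R_N(0,J)|\le(1+2^{-N})\,p_n(I).
\]
Thus $|R_n(0,I)|\le p_n(I)$, and likewise $|S_n(0,I)|\le q_n(I)$. By \eqref{eq:pq}, $\kappa_n\le1$.

\smallskip\noindent
\emph{Step 4: the boxes cover.}
For small $\delta>0$, define a continuous map $g_n\colon\RR^d\to\RR^d$ coordinatewise in the basis $w_n$. For each $i\in\ZZ$, it sends $i+[\theta_{n,a}-1+\delta,\theta_{n,a}-\delta]$ to $i$, and it maps $i+[\theta_{n,a}-\delta,\theta_{n,a}+\delta]$ affinely onto $[i,i+1]$. It moves each coordinate by at most~$1$. By the choice of $\theta_n$, periodicity and compactness, the following holds if $\delta$ is small enough.
\begin{itemize}
\item For $j\le k$, the map $g_n$ sends the $j$-skeleton of level $n+1$ into the $j$-skeleton of level~$n$.
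\item If $z\in Q_{n+1}(c')$ and $g_n(z)$ lies in the relative interior of $Q_n(c)$, then $c\to c'$. Indeed, $z$ is then coordinatewise within $\delta$ of $Q_n^*(c)$.
\end{itemize}

Let $y\in\RR^d$ be such that $\pi_Ey$ lies in the projection of no $(k-1)$-face of any level. Such points are dense. Fix $m<N$, and let $D$ be the closed ball in $y+E$ with center $y$ and radius $\sum_{j=m}^Ns_j$. Construct one more map $g$ of the above kind at level $N$, with $\theta$ generic for the plane $y+E$ and with $\delta$ so small that $g(D)$ lies in the $k$-skeleton of level~$N$. Put $G=g_m\circ\dots\circ g_{N-1}\circ g$.

The map $z\mapsto y+\pi_E(z-G(z))$ sends $D$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $\pi_EG(z)=\pi_Ey$. So $G(z)$ is not in the $(k-1)$-skeleton. Consequently the points $g(z),g_{N-1}g(z),\dots,G(z)$ lie in the relative interiors of $k$-faces $Q_N(c_N),\dots,Q_m(c_m)$, and $c_m\to\dots\to c_N$. We have $\pi_Ey\in S_m'(c_m)$, and $\pi_Fy$ is within $2r_N$ of every point of $R_N'(c_N)$. Hence $y$ is within $\sum_{j\le m}s_j+2\sum_{j\ge N}r_j$ of the set $S_m(c_m)+R_N(c_N)\subset U$. Let $m\to-\infty$ and $N\to+\infty$. As $U$ is closed, we get $y\in U$, and so $U=\RR^d$.

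\smallskip
It follows that $\kappa_n=1$ and that all bounds in Step~3 are attained. Thus the boxes have positive measure and tile. This proves Theorem~B.\qed

\smallskip
If $k=1$ and $\bM$ is as in Section~\ref{sub:rauzy}, the cells $c\to c'$ form the cutting path of the segment $Q_{n+1}(c')$. They therefore define an ordering of $M_n$. Its prefixes satisfy $\|\pi_FB_n\bl(p)\|\le r_n+r_{n+1}$, so \eqref{eq:sum} holds, and the boxes just constructed are its Rauzy boxes.

\subsection{Realization of splittings}
For codimension one we need a variant of the classical fact that strongly convergent bases exist in every dimension; compare \cite{FF}. We include a proof.

\begin{lemma}\label{lem:basis}
Let $u\in\RR^d$ have rationally independent coordinates, let $F$ be a complement of $\RR u$, and let $\varepsilon>0$. Then $\ZZ^d$ has a basis $w_a=t_au+f_a$, with $t_a>0$, $f_a\in F$ and $\|f_a\|<\varepsilon$, whose open positive cone contains~$u$.
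\end{lemma}

\begin{proof}
For $d=2$, take two consecutive convergents. Let $d\ge3$. By Dirichlet's theorem, there is a primitive vector $w_1=t_1u+f_1$ with $t_1>0$ and $0<\|f_1\|<\varepsilon/2$. Project along $w_1$ onto~$F$. The image of $\ZZ^d$ is a lattice, and the image $-f_1/t_1$ of $u$ has rationally independent coordinates with respect to it.

By induction, this lattice has a basis $\bar w_a=-\lambda_af_1+f_a'$, $2\le a\le d$, with $-f_1/t_1=\sum_{a\ge2}u_a\bar w_a$ and $u_a,\lambda_a>0$. Here the $f_a'$ lie in a fixed complement of $\RR f_1$ and are arbitrarily small. We may thus assume that $\|f_a'\|<\varepsilon/2$ and, since $\RR f_1$ contains no nonzero lattice point, that $\lambda_a>1$.

Lift $\bar w_a$ to $w_a=\bar w_a+\mu_aw_1\in\ZZ^d$ with $\lambda_a-1\le\mu_a<\lambda_a$. Then $t_a=\mu_at_1>0$, and $f_a=(\mu_a-\lambda_a)f_1+f_a'$ has norm less than $\varepsilon$. Finally, $u=\sum_{a\ge1}u_aw_a$ for some $u_1$, and projecting along $u$ gives $u_1=\sum_{a\ge2}u_a(\lambda_a-\mu_a)>0$.
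\end{proof}

\begin{proof}[Proof of Corollary C]
In both parts we construct bases $B_n$, put $M_n=B_n^{-1}B_{n+1}$, and use coordinates with respect to $B_0$. Note that a blocking of an eventually Anosov family is eventually Anosov.

(i) Let $E_*\oplus F_*=\RR^k\oplus\RR^{d-k}$, and let $a_t$ act by $e^{t/k}$ on $E_*$ and by $e^{-t/(d-k)}$ on~$F_*$. For $\gamma\in\SL(d,\RR)$, let $p(\gamma)$ and $q(\gamma)$ be the vectors of maximal minors of the first $k$ columns of $\gamma$ and of the first $k$ rows of $\gamma^{-1}$. Both are positive for a suitable orthogonal matrix, obtained by orthonormalizing a Vandermonde matrix. Fix a relatively compact open set $O\subset\SL(d,\RR)$ on whose closure they are positive.

By Moore's theorem \cite{Moo}, the flow $a_t$ is ergodic on $\SL(d,\ZZ)\backslash\SL(d,\RR)$. So for almost every $g$ we can write $ga_{t_n}=B_n\gamma_n$ with $B_n\in\SL(d,\ZZ)$ and $\gamma_n\in O$, where the gaps $t_{n+1}-t_n$ are as large as we like. Put $E=gE_*$ and $F=gF_*$. Since $B_n=ga_{t_n}\gamma_n^{-1}$, the family is eventually Anosov and satisfies (a). Moreover $B_n^{-1}E=\gamma_nE_*$, $B_n^{-1}F=\gamma_nF_*$, and
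\[
\wedge^kM_n=e^{t_{n+1}-t_n}\big(p(\gamma_n)\,{}^tq(\gamma_{n+1})+o(1)\big),
\]
where the error term tends to $0$ as the gap grows. So (b) holds for large gaps, and Theorem~B applies. The map $g\mapsto(gE_*,gF_*)$ is a submersion onto the space of splittings, which gives the claim.

(ii) Assume rational independence, and normalize so that $\langle u,v\rangle>0$. Apply Lemma~\ref{lem:basis} with $F=v^\perp$ and rapidly decreasing $\varepsilon$ to get $B_0,B_1,\dots$. Each basis then lies in the open cone of the preceding one, so $M_n>0$ for $n\ge0$. The open cone of the basis dual to $B_0$ contains~$v$. We may therefore apply the lemma in the same way to $v$ and $u^\perp$, to get the bases dual to $B_{-1},B_{-2},\dots$, with $M_n>0$ for $n<0$. The resulting sequence satisfies (a) and (b). Strong convergence gives the expansion of $F$ in the future and its contraction in the past, and positivity gives the required behavior on~$E$. So the family is eventually Anosov, and Theorem~B applies.

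Conversely, let the splitting be realizable. A nonzero integer vector cannot be contracted to $0$, so $v^\perp\cap\ZZ^d=\{0\}$. Suppose that $\xi\in\ZZ^d\setminus\{0\}$ is orthogonal to~$u$. By \eqref{eq:shrink}, the oscillation of $\langle\xi,\cdot\rangle$ on a box of level $n$ tends to $0$ as $n\to+\infty$. Then $d$ boxes cannot cover the torus, a contradiction.
\end{proof}

\section{Counterexamples to the $\cS$-adic Pisot conjecture}\label{sec:counter}

Both examples carry a $\ZZ/2\ZZ$-symmetry that is broken only on sets of summable measure. In the first, the symmetry is forced by the matrices, so that no ordering can remove it.

\subsection{Proof of Theorem D(i)}
Let
\[
A_1=\begin{pmatrix}2&1&2\\1&0&0\\0&0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0&0\\0&1&0\\0&2&1\end{pmatrix},\qquad
A_3=\begin{pmatrix}1&2&1\\0&1&0\\0&0&1\end{pmatrix}.
\]
The sequence $(M_n)_{n\ge0}$ is the concatenation, over $j=1,2,\dots$, of the blocks that consist of $j^2$ copies of $A_1$, one copy of $A_2$, and $j^2$ copies of~$A_3$. For $n<0$, let $M_n$ be the Tribonacci matrix. As $A_1^2A_2A_3^iA_1^2$ is positive for all $i\ge0$, the sequence is two-sided primitive. It clearly satisfies the local Pisot condition in the past.

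\smallskip\noindent
\emph{The Pisot condition in the future.}
The eigenvalues of $A_1$ are $\lambda=1+\sqrt2$, $1$ and $\mu=1-\sqrt2=-1/\lambda$. Right and left eigenvectors for $\mu$ are $f={}^t(\mu,1,0)$ and $\varphi=(\mu,1,\mu+1)$. Hence $A_1^{-i}=\mu^{-i}f\varphi/(\varphi f)+O(1)$. The vector $A_2^{-1}f={}^t(\mu,1,-2)$ is fixed by $A_3$, so
\[
\varphi A_3^{-i}A_2^{-1}f=\mu^2-2\mu-1=0\qquad(i\ge0).
\]
Put $C_j=A_1^{j^2}A_2A_3^{j^2}$. By this identity, the leading term of $C_{j+1}^{-1}C_j^{-1}$ vanishes, and $\|(C_jC_{j+1})^{-1}\|=O(j^4\lambda^{(j+1)^2})$. Grouping the factors in pairs gives the first of the estimates
\[
\|(C_1\cdots C_j)^{-1}\|\le\lambda^{j^3/6+O(j^2)},\qquad\|C_1\cdots C_j\|\ge\lambda^{j^3/3-O(j^2)}.
\]
The second follows by multiplying the $(1,1)$ entries. For a unimodular $3\times3$ matrix, $\delta_2(M)=\|M^{-1}\|_2/\|M\|_2$. The first $j$ blocks have total length $\frac23j^3+O(j^2)$, and an incomplete block changes $\log\delta_2$ by $O(j^2)$. Thus
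\[
\limsup_{n\to\infty}\tfrac1n\log\delta_2(M_{[0,n)})\le-\tfrac14\log\lambda<0.
\]
By \cite[Theorem~A]{ABMST}, a primitive sequence with the local Pisot condition and the growth condition converges exponentially to its generalized eigenvector; that is, $\|\pi_FB_n\|$ decays exponentially. So every ordering satisfies \eqref{eq:sum}.

\smallskip\noindent
\emph{Failure of tiling.}
Suppose that some ordering satisfies the tiling condition. Put $\ell_n(a)=|S_n(0,a)|$ and $\rho_n(a)=|R_n(0,a)|$. Then $\ell_{n+1}=\ell_nM_n$ and, by Lemma~\ref{lem:rauzy}, $\rho_n=M_n\rho_{n+1}$. Almost every $y\in\RR^3$ lies in the boxes of a unique chain $c_n(y)=(x_n,a_n)$. The event $a_n=a$ has measure $\ell_n(a)\rho_n(a)$ on the torus.

Let $m_j$ be the level that follows the $j$-th occurrence of $A_2$. The next $j^2$ matrices are equal to $A_3$, which gives
\[
\rho_{m_j}(1)\ge j^2\big(\rho_{m_j}(2)+\rho_{m_j}(3)\big).
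\]
After multiplication by $A_2$, the row vector $\ell$ satisfies $\ell(3)\le\ell(2)$, and $A_3$ preserves this inequality. Multiplication by $A_1$ preserves $\ell(1)+\ell(2)-\ell(3)$ and produces a vector with $\ell(2)\le\ell(1)$. So, for $j\ge2$, we have $\ell(2)\le\ell(1)$ and $\ell(3)\le2\ell(1)$ at level $m_j-1$, and therefore $\ell(2),\ell(3)\le5\ell(1)$ at level~$m_j$. It follows that the event $a_{m_j}\ne1$ has measure at most $5/j^2$. By the Borel--Cantelli lemma, for almost every $y$ we have $a_{m_j}=1$ for all large~$j$.

Inspect the third rows of the matrices. If $a_n=3$ with $n\ge0$, then $a_{m_j}\in\{2,3\}$ for the first $m_j>n$. So almost surely $a_n\ne3$ for large $n$, and then the word $\sigma_n(a_{n+1})$ does not contain the letter $3$ for large~$n$. Let $\chi(x)$ be the third coordinate of $x\in\ZZ^3$ modulo~$2$. The third rows of $A_1,A_2,A_3$ are congruent to $(0,0,1)$, so $\chi(w_n(1))=\chi(w_n(2))=0$ for $n\ge0$. Since $x_n-x_{n+1}=B_n\bl(p)$ for a prefix $p$ of $\sigma_n(a_{n+1})$, the limit
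\[
g(y)=\lim_{n\to\infty}\chi(x_n)\in\ZZ/2\ZZ
\]
exists almost everywhere.

Clearly $g(y+z)=g(y)+\chi(z)$ for $z\in\ZZ^3$. Fix $e\in E$. The lengths $\ell_n(a)$ tend to infinity, so the measure on the torus of the set where $c_n(y+e)\ne c_n(y)$ tends to~$0$. Hence $g(y+e)=g(y)$ almost everywhere. Thus $g$ is a nonconstant measurable function on $\RR^3/(\ZZ^2\times2\ZZ)$ that is invariant under the linear flow in direction~$u$. This flow is ergodic, because the coordinates of $u$ are rationally independent by Lemma~\ref{lem:rauzy}. This contradiction completes the proof.\qed

\subsection{Proof of Theorem D(ii)}
For $n\ge0$, let $m=m_n=4(n+1)^2$ and
\[
\sigma_n(1)=(12)^m(21)^m1,\qquad\sigma_n(2)=(21)^m(12)^m121.
\]
For $n<0$, take the Fibonacci substitution. For $n\ge0$ the incidence matrix $\left(\begin{smallmatrix}2m+1&2m+2\\2m&2m+1\end{smallmatrix}\right)$ is positive and has determinant~$1$. Primitivity and the growth condition are clear, and the local Pisot condition follows from $\delta_2=1/\delta_1$.

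The words $Y=\sigma_0\cdots\sigma_{n-1}(12)$ and $Z=\sigma_0\cdots\sigma_{n-1}(21)$ have a common length~$P_n$. Let $D_n$ be their Hamming distance. From
\begin{align*}
\sigma_n(12)&=(12)^m(21)^m\cdot121\cdot(21)^{m-1}\cdot12\cdot(12)^m\cdot1,\\
\sigma_n(21)&=(21)^m(12)^m\cdot121\cdot(12)^{m-1}\cdot12\cdot(21)^m\cdot1
\end{align*}
we read off $D_{n+1}=(4m_n-1)D_n$ and $P_{n+1}\le(4m_n+3)P_n$. As $\sum1/m_n<\infty$, there is $c>0$ with $D_n/P_n\ge c$ for all~$n$.

Every element of the $\cS$-adic shift is a concatenation of the two words $\sigma_0\cdots\sigma_n(a)$. These have length at most $4mP_n$ and begin with $Y^mZ^m$ or $Z^mY^m$. Let $t=qP_n+s$ with $m/4\le q<m/2$ and $0\le s<P_n$, and compare the letters at distance $t$ inside $Y^mZ^m$. At least $m/4$ copies of $Y$ face the cyclic shift of $Y$ by~$s$. At least $m/4$ other copies face the cyclic shift of $Z$ by~$s$. By the triangle inequality, there are at least $mD_n/4$ mismatches. The same holds inside $Z^mY^m$. Hence every invariant probability measure $\mu$ on the shift satisfies
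\[
\mu(\omega_0\ne\omega_t)\ge c/16\qquad\text{whenever}\quad m_nP_n/4\le t<m_nP_n/2.
\]
If the spectrum were purely discrete, the indicator function of $\{\omega_0=1\}$ would be an $L^2$-limit of finite sums of eigenfunctions. The set of $t$ with $\mu(\omega_0\ne\omega_t)<c/16$ would then have bounded gaps. We have just shown that it does not.\qed

\section{Concluding remarks}\label{sec:conclude}

Theorems A and D determine what can be expected when the ordering may be chosen. Tiling can be achieved for almost every sequence under the Pisot condition alone, but not for every sequence, even over a finite set of matrices. We do not know whether, for an ergodic Pisot measure, every \emph{prescribed} assignment $\varrho$ tiles almost everywhere. That statement contains the unimodular Pisot substitution conjecture. Our proof does not reach it, because Steps 1 and 4 of Proposition~\ref{prop:sync} change the ordering.

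Two further questions remain for $2\le k\le d-2$. Can the blocking in Theorem~B be omitted for almost every sequence, as it can for $k=1$? And which of the splittings in the exceptional null set of Corollary~C(i) admit a Markov partition with a bounded number of boxes?

\end{document}
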